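\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Lat}[1]{\mathrm{Lat}(#1)}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of the Morita theorem for masa bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleftherakis showed that the essential bilattice classifies reflexive masa bimodules up to spatial Morita equivalence. We give a short proof, valid on arbitrary Hilbert spaces, which assumes no result on CSL algebras, bilattices or operator synthesis. The same argument yields his theorems on the transfer of synthesis and of compact operators along onto bilattice homomorphisms, without their separability assumptions.
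\end{abstract}

\maketitle

\section{Introduction}

Let $H,K$ be Hilbert spaces and $\cl X\subset B(H,K)$. We write $[\cl X]$ for the weak* closed span of $\cl X$, and $\mathrm{Ref}(\cl X)$ for the set of operators $T$ with $T\xi\in\overline{\mathrm{span}}(\cl X\xi)$ for all $\xi\in H$. If $\cl X=\mathrm{Ref}(\cl X)$, then $\cl X$ is reflexive. Projections are identified with their ranges, and $\cl X(P)$ is the projection onto $\overline{\mathrm{span}}(\cl XPH)$; this is the map of Erdos \cite{erd}. Note that
$$[\cl X](P)=\cl X(P),\qquad (\cl X\cl Y)(P)=\cl X(\cl Y(P)),\qquad [[\cl X][\cl Y]]=[\cl X\cl Y].$$

Each Hilbert space carries a fixed maximal abelian selfadjoint algebra (masa). A masa bimodule is a linear space of operators stable under multiplication by the masas on both sides. A CSL is a set $\cl L$ of projections in the masa which contains $0,I$ and is closed under arbitrary suprema and infima. A CSL homomorphism preserves $0,I$ and these operations. As usual, $\Alg{\cl L}$ consists of the operators leaving all members of $\cl L$ invariant, $\Lat{\cl A}$ consists of the projections invariant under $\cl A$, and $\cl L^\bot=\{P^\bot:P\in\cl L\}$.

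A bilattice \cite{st} is a set $\cl S$ of pairs of projections which contains $(0,0)$, $(I,0)$, $(0,I)$ and is closed under the coordinatewise operations $(\vee,\wedge)$ and $(\wedge,\vee)$. We consider only bilattices whose sets $\cl S_l$, $\cl S_r$ of first and second coordinates are CSLs. For suitable masas this includes every strongly closed commutative bilattice. Put
$$\mathfrak M(\cl S)=\{T: QTP=0\text{ for all }(P,Q)\in\cl S\}.$$
A homomorphism $\phi\oplus\psi:\cl S^1\to\cl S^2$ is a map $(P,Q)\mapsto(\phi(P),\psi(Q))$, where $\phi:\cl S^1_l\to\cl S^2_l$ and $\psi:\cl S^1_r\to\cl S^2_r$ are CSL homomorphisms. It is an isomorphism if $\phi,\psi$ are bijective and it maps $\cl S^1$ onto $\cl S^2$ (see Remark \ref{onto}). The next two definitions come from \cite{bil}.

\begin{definition}\label{ess}
Let $\cl U\subset B(H_1,H_2)$ be a masa bimodule. For all projections $E,F$, the projections $\cl U^*(F)$ and $\cl U(E)$ are invariant under the masas, so belong to them. Let $\cl L$ be the CSL generated by all $\cl U^*(F)^\bot$, and $\cl N$ the CSL generated by all $\cl U(E)^\bot$. The essential bilattice of $\cl U$ is
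$$\cl S=\{(P,Q)\in\cl L\times\cl N: Q\cl UP=0\}.$$
It satisfies $\cl S_l=\cl L$ and $\cl S_r=\cl N$.
\end{definition}

\begin{definition}\label{mor}
Masa bimodules $\cl U_1\subset B(H_1,H_2)$ and $\cl U_2\subset B(K_1,K_2)$ are spatially Morita equivalent if
$$\cl U_1=[\cl W_2\cl U_2\cl V_1],\qquad \cl U_2=[\cl V_2\cl U_1\cl W_1]$$
for some masa bimodules $\cl V_i\subset B(H_i,K_i)$, $\cl W_i\subset B(K_i,H_i)$ such that $[\cl W_i\cl V_i]$ and $[\cl V_i\cl W_i]$ are algebras containing $I$, $i=1,2$.
\end{definition}

In \cite{bil} the bimodules are also taken to be nondegenerate, which we shall not need. Our aim is to prove the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 3.6]{bil}}]\label{main}
Let $\cl U_1,\cl U_2$ be reflexive masa bimodules with essential bilattices $\cl S^1,\cl S^2$. Then $\cl U_1$ is spatially Morita equivalent to $\cl U_2$ if and only if $\cl S^1$ is isomorphic to $\cl S^2$.
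\end{theorem}

The proof in \cite{bil} reduces sufficiency, by block matrices, to the case of CSL algebras \cite[Theorem 4.3]{tro}. Behind that case stand two theorems of Arveson \cite{arv}: CSLs are reflexive, and each CSL has a minimal weak* closed algebra. Necessity is obtained from the minimality of the essential bilattice, which uses the results of \cite{erd} and the reflexivity theorem for bilattices \cite{st}.

We keep the plan of \cite{tro}, which is to show that a span of products has large ranges and therefore contains $I$. In place of the theory of the minimal algebra we use a single estimate (Lemma \ref{est}). Reflexivity is needed only for the graph of a lattice homomorphism, and we prove it too (Lemma \ref{hull}). Both implications of Theorem \ref{main} are then read from one diagram, (\ref{chain}). The reduction to algebras, the reflexivity of bilattices and the minimality of the essential bilattice all disappear. The outside tools are the multiplication model of a masa, the Hahn--Banach theorem and weak* compactness. The proof is complete at the end of Section 3; Section 4 treats synthesis and compact operators.

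Several ingredients are not ours. For separable spaces, Lemmas \ref{hull}, \ref{unit} and \ref{min} are forms of results of Arveson \cite{arv}, with nonnegative operators in the role of his pseudo-integral operators; see also \cite{sou,st,stt}. The passage through finite sublattices in Lemma \ref{hull} follows the later proofs of his reflexivity theorem \cite{dav,hay}, especially Haydon's. For the finite step we use the maximal packing argument known from the vertex cover problem \cite{be}. The use of $\ell^2$-valued functions to describe functionals is standard in operator synthesis \cite{arv,st}. Graphs of homomorphisms appear in \cite{tro,app,bil}, and the lattice correspondence in the proof of necessity is that of \cite[Theorem 4.1]{tro}.

\section{Lattices and their homomorphisms}

We represent each masa as $L^\infty(X,\mu)$ acting on $L^2(X,\mu)$, where $(X,\mu)$ is a direct sum of finite measure spaces. An operator is \emph{nonnegative} if it sends nonnegative functions to nonnegative functions. This property passes to products, matrix corners and weak* limits. We write $\cl X_+$ for the set of nonnegative operators in $\cl X$.

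The subscript $+$ matters only in Section 4. Without it, the first lemma is Arveson's theorem $\Lat{\Alg{\cl L}}=\cl L$.

\begin{lemma}\label{hull}
If $\cl L$ is a CSL on $H$ and $E$ is a projection, then $\Alg{\cl L}_+(E)$ is the least element of $\cl L$ above $E$.
\end{lemma}

\begin{proof}
The projection $R=\Alg{\cl L}_+(E)$ lies above $E$ and below every element of $\cl L$ above $E$, so we must show that $R\in\cl L$. It is invariant under $\Alg{\cl L}_+$, and in particular it belongs to the masa. Fix nonnegative functions $\xi\in RH$ and $\eta\in R^\bot H$. It is enough to find $P_{\xi,\eta}\in\cl L$ which fixes $\xi$ and annihilates $\eta$, since then $R=\bigvee_\xi\bigwedge_\eta P_{\xi,\eta}$.

Let $\cl F\subset\cl L$ be a finite sublattice containing $0,I$. Let $E_1,\dots,E_n$ be the atoms of the Boolean algebra it generates, and $\widehat E_j$ the least element of $\cl F$ above $E_j$. Put $a_j=\|E_j\xi\|^2$ and $b_i=\|E_i\eta\|^2$. Among the matrices satisfying
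$$m_{ij}\geq0,\qquad m_{ij}=0\text{ unless }E_i\leq\widehat E_j,\qquad \sum_i m_{ij}\leq a_j,\qquad \sum_j m_{ij}\leq b_i,$$
choose one for which $m_{\cl F}=\sum m_{ij}$ is largest. Call a row or column full if its bound is attained. Let $P_{\cl F}$ be the supremum of the $\widehat E_j$ over the columns which are not full. If $E_j\leq P_{\cl F}^\bot$, then column $j$ is full. If $E_i\leq P_{\cl F}$, then row $i$ is full, for otherwise one of its entries could be increased. Hence
\begin{equation}\label{cut}
\|P_{\cl F}^\bot\xi\|^2\leq m_{\cl F},\qquad \|P_{\cl F}\eta\|^2\leq m_{\cl F}.
\end{equation}
The operator
$$T_{\cl F}f=\sum_{m_{ij}>0}\frac{m_{ij}}{a_jb_i}\ip{f,E_j\xi}E_i\eta$$
belongs to $\Alg{\cl F}_+$ and satisfies $\ip{T_{\cl F}\xi,\eta}=m_{\cl F}$. It is a contraction, since the Cauchy--Schwarz inequality gives
$$|\ip{T_{\cl F}f,g}|\leq\sum_{m_{ij}>0}m_{ij}\frac{\|E_jf\|}{\sqrt{a_j}}\frac{\|E_ig\|}{\sqrt{b_i}}\leq\|f\|\|g\|.$$

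The lattices $\cl F$ form a directed set with union $\cl L$. A weak* cluster point $T$ of $(T_{\cl F})$ lies in $\Alg{\cl L}_+$, so $\ip{T\xi,\eta}=0$. Thus $\inf m_{\cl F}=0$, and (\ref{cut}) provides $P_k\in\cl L$ with $\|P_k^\bot\xi\|^2\leq2^{-k}$ and $\|P_k\eta\|^2\leq 2^{-k}$. The projection $Q_r=\bigwedge_{k>r}P_k$ annihilates $\eta$. Since the $P_k$ commute, $\|Q_r^\bot\xi\|^2\leq\sum_{k>r}2^{-k}=2^{-r}$. Take $P_{\xi,\eta}=\bigvee_rQ_r$.
\end{proof}

Every weak* continuous functional on $B(L^2(X),L^2(Y))$ has the form
$$\omega_{\xi,\eta}(T)=\ip{(T\otimes I)\xi,\eta},\qquad \xi\in L^2(X;\ell^2),\quad\eta\in L^2(Y;\ell^2).$$

\begin{lemma}\label{est}
Let $\omega_{\xi,\eta}$ annihilate a masa bimodule $\cl J$, and let $\alpha,\beta$ be measurable sets with $\chi_\beta\cl J\chi_\alpha\neq0$. If $u,v\in\ell^2$ satisfy $\|\xi(x)-u\|\leq\delta$ on $\alpha$ and $\|\eta(y)-v\|\leq\delta'$ on $\beta$, then
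$$|\ip{u,v}|\leq\delta\|v\|+\delta'\|u\|+\delta\delta'.$$
\end{lemma}

\begin{proof}
Choose $S=\chi_\beta S\chi_\alpha\in\cl J$ of norm one. Let $f,g$ be bounded functions of $L^2$-norm one, supported in $\alpha,\beta$ respectively. Then
$$\ip{(S\otimes I)f\xi,g\eta}=\omega_{\xi,\eta}(\bar gSf)=0,\quad \|f\xi-f\otimes u\|\leq\delta,\quad\|g\eta-g\otimes v\|\leq\delta'.$$
Therefore $\ip{Sf,g}\ip{u,v}=\ip{(S\otimes I)(f\otimes u),g\otimes v}$ has modulus at most $\delta\|v\|+\delta'\|u\|+\delta\delta'$. Take the supremum over $f,g$.
\end{proof}

\begin{lemma}\label{unit}
Let $\cl J\subset B(H)$ be a masa bimodule with $E\cl JE\neq0$ for every nonzero projection $E$ in the masa. Then $I\in[\cl J]$.
\end{lemma}

\begin{proof}
Let $\omega_{\xi,\eta}$ annihilate $\cl J$, and let $(u,v)$ belong to the essential range of $x\mapsto(\xi(x),\eta(x))$. For every $\delta=\delta'>0$, Lemma \ref{est} applies with $\alpha=\beta$ the non-null set on which both bounds hold. So $\ip{u,v}=0$. A measurable function into the separable space $\ell^2\times\ell^2$ takes values in its essential range almost everywhere. Hence $\omega_{\xi,\eta}(I)=\int\ip{\xi(x),\eta(x)}\,d\mu=0$, and the Hahn--Banach theorem applies.
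\end{proof}

Let $\cl L_1,\cl L_2$ be CSLs on $H,K$ and $\theta:\cl L_1\to\cl L_2$ a CSL homomorphism. Define the masa bimodules
\begin{align*}
\cl V_\theta&=\{T\in B(H,K):\theta(P)^\bot TP=0\text{ for all }P\in\cl L_1\},\\
\cl W_\theta&=\{T\in B(K,H):P^\bot T\theta(P)=0\text{ for all }P\in\cl L_1\}.
\end{align*}

\begin{proposition}\label{key}
With $\cl V=\cl V_\theta$ and $\cl W=\cl W_\theta$, we have $I\in[\cl V_+\cl W_+]$. If $\theta$ is onto, then $[\cl V\cl W]=\Alg{\cl L_2}$.
\end{proposition}

\begin{proof}
The graph $\cl G=\{P\oplus\theta(P):P\in\cl L_1\}$ is a CSL on $H\oplus K$. The off-diagonal corners of $\cl A=\Alg{\cl G}_+$ are $\cl V_+$ and $\cl W_+$. Let $E\neq0$ be a projection in the masa of $K$, and let $P\oplus\theta(P)$ be the least element of $\cl G$ above $0\oplus E$. It is also the least element above $P\oplus0$, so by Lemma \ref{hull}
$$\cl A(0\oplus E)=P\oplus\theta(P)=\cl A(P\oplus0).$$
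Projecting the first equality onto $H$ and the second onto $K$, we get $\cl W_+(E)=P$ and $\cl V_+(P)=\theta(P)$. Thus $(\cl V_+\cl W_+)(E)=\theta(P)\geq E$, and so $E\cl V_+\cl W_+E\neq0$. As the masa is spanned by nonnegative functions, $[\cl V_+\cl W_+]$ is a masa bimodule. By Lemma \ref{unit} it contains $I$.

If $\theta$ is onto, the definitions give $\cl V\cl W\subset\Alg{\cl L_2}$ and $\Alg{\cl L_2}\cl V\subset\cl V$. So $[\cl V\cl W]$ is a left ideal of $\Alg{\cl L_2}$ containing $I$.
\end{proof}

\section{Morita equivalence and essential bilattices}

In the following diagram, an arrow means that the operators written above it map the subspace on its left into the subspace on its right:
\begin{equation}\label{chain}
\begin{gathered}
\phi(P)\xrightarrow{\ \cl W_1\ }P\xrightarrow{\ \cl U_1\ }Q^\bot\xrightarrow{\ \cl V_2\ }\psi(Q)^\bot,\\
P\xrightarrow{\ \cl V_1\ }\phi(P)\xrightarrow{\ \cl U_2\ }\psi(Q)^\bot\xrightarrow{\ \cl W_2\ }Q^\bot.
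\end{gathered}
\end{equation}
Given $\phi,\psi$, we shall define $\cl V_i,\cl W_i$ so that the four outer arrows hold. Given $\cl V_i,\cl W_i$, we shall define $\phi,\psi$ so that they hold.

\begin{theorem}\label{hom}
Let $\phi\oplus\psi$ be a homomorphism of a bilattice $\cl S^1$ onto a bilattice $\cl S^2$, and let $\cl U_i=\mathfrak M(\cl S^i)$. Put $\tau(Q^\bot)=\psi(Q)^\bot$ and
$$\cl V_1=\cl V_\phi,\quad\cl W_1=\cl W_\phi,\quad\cl V_2=\cl V_\tau,\quad\cl W_2=\cl W_\tau.$$
Then $[\cl V_1\cl W_1]$ and $[\cl V_2\cl W_2]$ are unital algebras, and
$$\cl W_2\cl U_2\cl V_1\subset\cl U_1,\qquad\cl U_2=[\cl V_2\cl U_1\cl W_1].$$
If $\phi\oplus\psi$ is an isomorphism, then $\cl U_1$ and $\cl U_2$ are spatially Morita equivalent.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{key}. All six arrows of (\ref{chain}) hold for $(P,Q)\in\cl S^1$. The second row gives $\cl W_2\cl U_2\cl V_1\subset\cl U_1$. Since $\phi\oplus\psi$ is onto, the first gives $\cl V_2\cl U_1\cl W_1\subset\cl U_2$. As $I\in[\cl V_i\cl W_i]$,
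$$\cl U_2\subset[\cl V_2\cl W_2\cl U_2\cl V_1\cl W_1]\subset[\cl V_2\cl U_1\cl W_1]\subset\cl U_2.$$
For an isomorphism, apply this also to the inverse, which interchanges $\cl V_i$ and $\cl W_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} By Theorem \ref{hom}, we need only check that a reflexive masa bimodule $\cl U$ with essential bilattice $\cl S$ satisfies
\begin{equation}\label{rec}
\cl U=\mathfrak M(\cl S).
\end{equation}
Clearly $\cl U\subset\mathfrak M(\cl S)$. Given a vector $\xi$, let $Q$ be the projection onto $(\cl U\xi)^\bot$ and $P=\cl U^*(Q)^\bot$. Then $(P,Q)\in\cl S$ and $P\xi=\xi$. So every $T\in\mathfrak M(\cl S)$ satisfies $QT\xi=0$. Hence $\mathfrak M(\cl S)\subset\mathrm{Ref}(\cl U)=\cl U$.

\emph{Necessity.} Let $\cl V_i,\cl W_i$ be as in Definition \ref{mor}, and put $\cl A_i=[\cl W_i\cl V_i]$, $\cl B_i=[\cl V_i\cl W_i]$. Substitution gives $\cl U_1=[\cl A_2\cl U_1\cl A_1]$ and $\cl U_2=[\cl B_2\cl U_2\cl B_1]$. These algebras are unital, so $\cl U_1,\cl U_2$ are bimodules over them, and
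\begin{equation}\label{int}
[\cl U_2\cl V_1]=[\cl V_2\cl U_1\cl A_1]=[\cl V_2\cl U_1],\qquad
[\cl U_1\cl W_1]=[\cl W_2\cl U_2\cl B_1]=[\cl W_2\cl U_2].
\end{equation}
For $R\in\Lat{\cl A_2}$ we have $\cl W_2(\cl V_2(R))=\cl A_2(R)=R$, and hence $\cl B_2(\cl V_2(R))=\cl V_2(R)$. By symmetry, $R\mapsto\cl V_2(R)$ and $R\mapsto\cl W_2(R)$ are mutually inverse order isomorphisms between $\Lat{\cl A_2}$ and $\Lat{\cl B_2}$. They therefore preserve arbitrary suprema and infima. These two lattices contain the projections $\cl U_1(E)$ and $\cl U_2(F)$ respectively, and by (\ref{int})
$$\cl V_2(\cl U_1(E))=\cl U_2(\cl V_1(E)),\qquad \cl W_2(\cl U_2(F))=\cl U_1(\cl W_1(F)).$$
So the two maps exchange the generating families of $(\cl S^1_r)^\bot$ and $(\cl S^2_r)^\bot$, and hence these CSLs themselves. We obtain a CSL isomorphism
$$\psi:\cl S^1_r\to\cl S^2_r,\qquad\psi(Q)=\cl V_2(Q^\bot)^\bot,\qquad\psi^{-1}(Q)=\cl W_2(Q^\bot)^\bot.$$
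The same argument, applied to $\cl U_1^*=[\cl V_1^*\cl U_2^*\cl W_2^*]$ and $\cl U_2^*=[\cl W_1^*\cl U_1^*\cl V_2^*]$, gives a CSL isomorphism
$$\phi:\cl S^1_l\to\cl S^2_l,\qquad\phi(P)=\cl W_1^*(P^\bot)^\bot,\qquad\phi^{-1}(P)=\cl V_1^*(P^\bot)^\bot.$$
These four formulas yield the four outer arrows of (\ref{chain}) for all $P\in\cl S^1_l$ and $Q\in\cl S^1_r$. If $Q\cl U_1P=0$, then the first row and $\cl U_2=[\cl V_2\cl U_1\cl W_1]$ give $\psi(Q)\cl U_2\phi(P)=0$. The second row gives the converse. Thus $\phi\oplus\psi$ is an isomorphism of $\cl S^1$ onto $\cl S^2$.
\end{proof}

\begin{remark}\label{onto}
The definition of isomorphism in \cite{bil} mentions only the bijectivity of $\phi$ and $\psi$, but the proofs there use that the map is onto $\cl S^2$. This requirement is necessary. Let $\cl U_1$ be the $3\times3$ matrices with zero diagonal, and $\cl U_2$ those supported on the graph of a $3$-cycle. All four coordinate lattices consist of all diagonal projections, and $\cl S^1\subset\cl S^2$. But $\cl S^1$ has $18$ elements and $\cl S^2$ has $27$, so the bimodules are not equivalent.
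\end{remark}

\section{Onto bilattice homomorphisms}

For a reflexive masa bimodule $\cl U$, let $\cl U_{min}$ denote the smallest weak* closed masa bimodule with reflexive hull $\cl U$. One calls $\cl U$ synthetic if $\cl U_{min}=\cl U$. Section 2 gives both the existence of $\cl U_{min}$ and a description compatible with products.

\begin{lemma}\label{min}
$\cl U_{min}=[\cl U_+]$.
\end{lemma}

\begin{proof}
Let $\cl G$ be the CSL of all $P\oplus R$, with $P,R$ in the masas, such that $\cl U(P)\leq R$. By (\ref{rec}), the lower left corner of $\Alg{\cl G}$ is $\cl U$. The least element of $\cl G$ above $P\oplus0$ is $P\oplus\cl U(P)$, so Lemma \ref{hull} gives $\cl U_+(P)=\cl U(P)$. Taking for $P$ the support of a function $\xi$, we get $\overline{\mathrm{span}}(\cl U_+\xi)=\overline{\cl U\xi}$. Thus the masa bimodule $[\cl U_+]$ has reflexive hull $\cl U$.

Now let $\cl J$ be a masa bimodule with $\mathrm{Ref}(\cl J)=\cl U$, let $\omega_{\xi,\eta}$ annihilate $\cl J$, and let $T\in\cl U_+$. We must show that $\omega_{\xi,\eta}(T)=0$. Fix $0<\epsilon<1/2$. Since $\ell^2$ is separable, we can split $\{\xi\neq0\}$ into countably many measurable sets $\alpha_j$ on which $\|\xi(x)-u_j\|\leq\epsilon\|u_j\|$, for some $u_j\neq0$. Then $\xi'=\sum_j\chi_{\alpha_j}\otimes u_j$ satisfies $\|\xi'\|\leq2\|\xi\|$ and $\|\xi-\xi'\|\leq2\epsilon\|\xi\|$. In particular, each $\alpha_j$ has finite measure. Define $\eta'=\sum_i\chi_{\beta_i}\otimes v_i$ in the same way.

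Put $t_{ij}=\ip{T\chi_{\alpha_j},\chi_{\beta_i}}\geq0$. If $t_{ij}>0$, then $\chi_{\beta_i}\cl J\chi_{\alpha_j}\neq0$ because $T\in\mathrm{Ref}(\cl J)$, and Lemma \ref{est} gives $|\ip{u_j,v_i}|\leq3\epsilon\|u_j\|\|v_i\|$. Writing $|\xi'|$, $|\eta'|$ for the pointwise norms, we obtain
$$|\omega_{\xi',\eta'}(T)|\leq3\epsilon\sum_{i,j}t_{ij}\|u_j\|\|v_i\|=3\epsilon\ip{T|\xi'|,|\eta'|}\leq12\epsilon\|T\|\|\xi\|\|\eta\|.$$
Let $\epsilon\to0$.
\end{proof}

The next theorem contains \cite[Theorems 4.5 and 4.6]{bil}, where part (i) and the last assertion of (ii) are proved for separable spaces.

\begin{theorem}
Suppose that there is a homomorphism of the bilattice $\cl S^1$ onto the bilattice $\cl S^2$, and let $\cl U_i=\mathfrak M(\cl S^i)$.

$(i)$ Synthesis of $\cl U_1$ implies synthesis of $\cl U_2$.

$(ii)$ The property of containing a nonzero compact (respectively finite rank, rank one) operator passes from $\cl U_2$ to $\cl U_1$, and from $(\cl U_2)_{min}$ to $(\cl U_1)_{min}$.
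\end{theorem}

\begin{proof}
Use the spaces of Theorem \ref{hom}. By Proposition \ref{key}, every $T\in\cl U_2$ satisfies
\begin{equation}\label{fac}
T\in[\cl V_{2+}\cl W_{2+}\,T\,\cl V_{1+}\cl W_{1+}].
\end{equation}

$(i)$ If $\cl U_1=[\cl U_{1+}]$, then (\ref{fac}) gives
$$\cl U_2\subset[\cl V_{2+}\cl U_1\cl W_{1+}]=[\cl V_{2+}\cl U_{1+}\cl W_{1+}]\subset[\cl U_{2+}].$$
The claim follows from Lemma \ref{min}.

$(ii)$ If $0\neq T\in\cl U_2$, then by (\ref{fac}) there are $W\in\cl W_{2+}$ and $V\in\cl V_{1+}$ with $WTV\neq0$. This operator lies in $\cl U_1$, and it lies in $[\cl U_{1+}]$ when $T\in[\cl U_{2+}]$. It is compact, of finite rank or of rank one whenever $T$ is.
\end{proof}

\end{document}
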